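# A short proof of zero-freeness for partition functions with multi-spin interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f=\phi_1+\ldots+\phi_m$ be a complex-valued function on a product of probability spaces, where each $\phi_i$ is 1-Lipschitz in the Hamming metric and involves at most $r\ge 2$ coordinates, and no coordinate is involved in more than $c$ summands. Barvinok proved that $\mathbf E\,e^{\lambda f}\ne0$ for $|\lambda|\le(3c\sqrt{r-1})^{-1}$, with an explicit lower bound on the absolute value. We obtain both assertions from one inequality, proved by induction from the exponential series and the formula for the variance. The argument yields a larger zero-free disc, and it applies to the Gaussian measure directly, without a scaling limit.

## 1. Introduction and the main results

We give a simple proof of Barvinok's theorem [Ba24] on the complex zeros of partition functions of spin systems with multi-spin interactions. The same quantities occur in combinatorics as partition functions of edge-coloring models and as Holant polynomials.

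Throughout, $X=X_1\times\ldots\times X_n$ is a product of probability spaces. A function on $X$ *depends only on the coordinates in* $J\subset\{1,\ldots,n\}$ if its value at $x=(x_1,\ldots,x_n)$ is determined by the $x_j$ with $j\in J$. We write $\|g\|=\sup|g|$, and $\mathbf E\,g$ for the expectation of $g$ over the space on which $g$ is defined.

Here is the main theorem of [Ba24].

**(1.1) Theorem.** *Let $r\ge2$ and $c\ge1$. Suppose that measurable functions $\phi_1,\ldots,\phi_m:X\to\mathbb C$ and sets $J_1,\ldots,J_m\subset\{1,\ldots,n\}$ have the following properties:*

1. *Changing a single coordinate changes each $\phi_i$ by at most $1$ in absolute value;*
2. *The function $\phi_i$ depends only on the coordinates in $J_i$, and $|J_i|\le r$;*
3. *No index $j$ belongs to more than $c$ of the sets $J_i$.*

*Put $f=\phi_1+\ldots+\phi_m$ and let $\lambda\in\mathbb C$ satisfy*
$$|\lambda|\le\frac1{3c\sqrt{r-1}}.$$
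*Then $\mathbf E\,e^{\lambda f}\ne0$. If $\|\phi_i\|\le L$ for all $i$, then*
$$e^{|\lambda|mL}\ \ge\ \left|\mathbf E\,e^{\lambda f}\right|\ \ge\ e^{-|\lambda|mL}\left(\cos\frac{\pi}{4\sqrt{r-1}}\right)^n.\tag{1.1.1}$$

The complete proof is in Section 2. In Section 3 the same induction gives the Gaussian version.

**(1.2) Theorem.** *Let $X=\mathbb R^n$ carry the standard Gaussian measure. Suppose that $\phi_1,\ldots,\phi_m:\mathbb R^n\to\mathbb C$ are 1-Lipschitz in the $\ell^1$ metric and satisfy conditions 2 and 3 of Theorem 1.1. Put $f=\phi_1+\ldots+\phi_m$ and let $\lambda\in\mathbb C$ satisfy*
$$|\lambda|\le\frac1{2c\sqrt{r-1}}.$$
*Then $\mathbf E\,e^{\lambda f}\ne0$. If $\|\phi_i\|\le L$ for all $i$, then*
$$e^{|\lambda|mL}\ \ge\ \left|\mathbf E\,e^{\lambda f}\right|\ \ge\ e^{-|\lambda|mL}\left(1-2c^2|\lambda|^2\right)^{n/2}.\tag{1.2.1}$$

This contains Theorem 1.2 of [Ba24], where $|\lambda|<(6c\sqrt{r-1})^{-1}$ and the last factor is $e^{-\pi^2n/(32r)}$. Indeed, in that disc $2c^2|\lambda|^2\le1/(9r)$, and $\sqrt{1-t}\ge e^{-t}$ for $0\le t\le1/2$, so the last factor in (1.2.1) is at least $e^{-n/(9r)}\ge e^{-\pi^2n/(32r)}$.

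Barvinok also showed that the radius in Theorem 1.1 has the right order in $c$ and $r$. Section 4 gives an explicit example to this effect. For the consequences for approximation algorithms, see Section 5 of [Ba24].

**(1.3) Earlier proofs.** The proof in [Ba24] develops the method of [Ba17] and [BR19], and it is geometric. It shows by a joint induction that every partial expectation of $e^{\lambda f}$ is non-zero and that it turns through a small angle when one coordinate changes. A lemma on vectors in a sector, quoted from [BR19], converts bounds on angles into bounds on absolute values. To get back to angles, the functions $\phi_i$ are exchanged one at a time and each intermediate system is estimated trigonometrically. The Gaussian case then goes through the Central Limit Theorem, truncation and the Hurwitz Theorem.

The later papers [Ba26a] and [Ba26b] prove related results for the Gaussian, symmetric exponential and biased Bernoulli measures. They combine a different induction with concentration inequalities for Lipschitz functions of many variables.

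**(1.4) The present proof.** We run the induction on the single inequality
$$\left|\mathbf E\left(g\,e^{\lambda f}\right)\right|\le K^{|J|}\,\|g\|\left|\mathbf E\,e^{\lambda f}\right|,$$
where $g$ is any bounded function of the coordinates in $J$ and $K=1+O(1/r)$. Since it applies to products of local functions, the whole effect of changing a coordinate is bounded by summing one exponential series. The square root of $r$ comes from the fact that the variance is quadratic.

Thus there are no angles, no sector lemma and no intermediate systems. Non-vanishing plays no part in the induction either: it follows afterwards from one choice of $g$.

Several ingredients are not new. Fixing coordinates one at a time, and allowing a loss of $1+O(1/r)$ per coordinate so that $r-1$ coordinates cost only a constant, are ideas of [Ba24]. Inequality (2.3.9) of that paper, deduced there from the angle bounds, is a dual form of the inequality above. Bounds on correlation functions that are exponential in the number of sites are classical in high-temperature theory, see [GM68] and [Is76]. Using a variance bound to compare the first and second moments of an exponential is familiar from concentration of measure, see [AS94].

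## 2. Proof of Theorem 1.1

Let
$$K=\left(1-\frac1{2(r-1)}\right)^{-1/2}.$$
Then $K\ge1$, and $K^{r-1}\le\sqrt2$ by Bernoulli's inequality. By condition 1 the function $f$ is bounded, so all expectations below exist.

**(2.1) Lemma.** *Let $f$ and $\lambda$ be as in Theorem 1.1. If $g:X\to\mathbb C$ is bounded, measurable and depends only on the coordinates in $J$, then*
$$\left|\mathbf E\left(g\,e^{\lambda f}\right)\right|\le K^{|J|}\,\|g\|\left|\mathbf E\,e^{\lambda f}\right|.\tag{2.1.1}$$

*Proof.* We use induction on $n$, keeping $r$, $c$ and $\lambda$ fixed. If $J=\emptyset$, which includes the case $n=0$, then $g$ is constant and (2.1.1) is an equality. So we may assume that $n\in J$.

For $y\in X_n$, let $f_y$ and $g_y$ be the functions on $X_1\times\ldots\times X_{n-1}$ obtained by setting $x_n=y$. Fixing a coordinate preserves conditions 1–3, so the induction hypothesis applies to $f_y$. Let
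$$Z(y)=\mathbf E\,e^{\lambda f_y},\qquad\text{so that}\qquad\mathbf E\,Z=\mathbf E\,e^{\lambda f}.$$

For $y,z\in X_n$, the difference $h=\lambda f_z-\lambda f_y$ is a sum of at most $c$ terms, one for each $i$ with $n\in J_i$. Each term is bounded by $|\lambda|$ and depends on at most $r-1$ coordinates. Hence $h^k$ is a sum of at most $c^k$ terms, each bounded by $|\lambda|^k$ and depending on at most $k(r-1)$ coordinates. Applying the induction hypothesis to each of them, we get
$$|Z(z)-Z(y)|=\left|\sum_{k\ge1}\frac{\mathbf E\left(h^ke^{\lambda f_y}\right)}{k!}\right|\le\sum_{k\ge1}\frac{\left(c|\lambda|K^{r-1}\right)^k}{k!}\,|Z(y)|\le\left(e^{\sqrt2\,c|\lambda|}-1\right)|Z(y)|.\tag{2.1.2}$$
The series may be integrated term by term because $h$ is bounded.

Since $e^t-1\le2t$ for $0\le t\le1$ and $2\sqrt2<3$, the right hand side of (2.1.2) is at most $|Z(y)|/\sqrt{r-1}$. Squaring and averaging over independent $y$ and $z$ gives
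$$2\,\mathbf E|Z|^2-2\,|\mathbf E\,Z|^2\le\frac{\mathbf E|Z|^2}{r-1},\qquad\text{that is,}\qquad\mathbf E|Z|^2\le K^2\,|\mathbf E\,Z|^2.\tag{2.1.3}$$
In particular, $\mathbf E|Z|\le K|\mathbf E\,Z|$.

Finally, $g_y$ depends only on the coordinates in $J\setminus\{n\}$, so the induction hypothesis gives $\left|\mathbf E\left(g_ye^{\lambda f_y}\right)\right|\le K^{|J|-1}\|g\|\,|Z(y)|$. Averaging over $y$, we obtain
$$\left|\mathbf E\left(g\,e^{\lambda f}\right)\right|\le K^{|J|-1}\|g\|\ \mathbf E|Z|\le K^{|J|}\,\|g\|\,|\mathbf E\,Z|,$$
which is (2.1.1). $\square$

**(2.2) Proof of Theorem 1.1.** Lemma 2.1 with $g=|e^{\lambda f}|/e^{\lambda f}$ and $J=\{1,\ldots,n\}$ gives
$$\left|\mathbf E\,e^{\lambda f}\right|\ \ge\ K^{-n}\,\mathbf E\left|e^{\lambda f}\right|\ >\ 0.\tag{2.2.1}$$
If $\|\phi_i\|\le L$ for all $i$, then $e^{-|\lambda|mL}\le|e^{\lambda f}|\le e^{|\lambda|mL}$ everywhere. By the concavity of the sine on $[0,\pi/4]$,
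$$\sin\frac\pi{4\sqrt{r-1}}\ge\frac1{\sqrt{2(r-1)}},\qquad\text{so}\qquad K^{-1}\ge\cos\frac\pi{4\sqrt{r-1}},$$
and (1.1.1) follows. $\square$

**(2.3) Remarks.** The bound on $\lambda$ was used only to pass from (2.1.2) to (2.1.3). Hence Theorem 1.1 holds in the larger disc
$$|\lambda|\le\frac1{\sqrt2\,c}\ln\left(1+\frac1{\sqrt{r-1}}\right).$$
This replaces the constant $1/3$ by $(\ln2)/\sqrt2>0.49$ for every $r\ge2$, and by $1/\sqrt2-o(1)$ as $r\to\infty$.

The Lipschitz constants need not be equal. In place of conditions 1 and 3, suppose that $\phi_i$ is $L_i$-Lipschitz and that, for some real $c>0$,
$$\sum_{i:\ j\in J_i}L_i\le c\qquad\text{for}\quad j=1,\ldots,n.\tag{2.3.1}$$
Then the norms of the terms of $h^k$ still add up to at most $(c|\lambda|)^k$, which is all that (2.1.2) requires. The same applies to the proof in the next section.

## 3. Proof of Theorem 1.2

We use the one-dimensional Gaussian Poincaré inequality [Ch81]. It states that if $Z:\mathbb R\to\mathbb C$ is locally Lipschitz, and $Z$ and $Z'$ are square integrable for the standard Gaussian measure, then
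$$\mathbf E|Z|^2-|\mathbf E\,Z|^2\le\mathbf E|Z'|^2.$$
The complex case follows by adding the inequalities for the real and imaginary parts.

**(3.1) Proof of Theorem 1.2.** This time let
$$a=\sqrt2\,c|\lambda|\qquad\text{and}\qquad K=(1-a^2)^{-1/2}.$$
Since $a^2\le1/(2(r-1))$, we again have $K\ge1$ and $K^{r-1}\le\sqrt2$. The function $f$ grows at most linearly, so $e^{\lambda f}$ and all $e^{\lambda f_y}$ are integrable.

We prove (2.1.1) by the induction of Lemma 2.1. Only the derivation of $\mathbf E|Z|^2\le K^2|\mathbf E\,Z|^2$ changes. Each term of $h=\lambda f_z-\lambda f_y$ is now bounded by $|\lambda|\,|z-y|$, so (2.1.2) reads
$$|Z(z)-Z(y)|\le\left(e^{a|z-y|}-1\right)|Z(y)|\qquad\text{for all}\quad y,z\in\mathbb R.\tag{3.1.1}$$
Taking $y=0$ gives $|Z(z)|\le e^{a|z|}|Z(0)|$, so $Z$ is square integrable and locally bounded. Then (3.1.1) shows that $Z$ is locally Lipschitz, with $|Z'|\le a|Z|$ almost everywhere. By the Poincaré inequality,
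$$\mathbf E|Z|^2-|\mathbf E\,Z|^2\le a^2\,\mathbf E|Z|^2,\qquad\text{that is,}\qquad\mathbf E|Z|^2\le K^2\,|\mathbf E\,Z|^2.$$
The last paragraph of the proof of Lemma 2.1 completes the induction.

The function $g=|e^{\lambda f}|/e^{\lambda f}$ is bounded even when $f$ is not. Hence (2.2.1) holds with the present $K$, which gives both $\mathbf E\,e^{\lambda f}\ne0$ and the lower bound in (1.2.1). The upper bound follows from $\|f\|\le mL$. $\square$

## 4. Optimality

In [Ba24], a zero with $|\lambda|=O\bigl(1/(c\sqrt r)\bigr)$ is produced by means of the Picard, Hurwitz and Central Limit Theorems. The intermediate value theorem suffices.

**(4.1) An example.** Let $r\ge2$ and $c\ge1$ be integers, and let $n$ be whichever of $r-1$ and $r$ is odd. On $X=\{-1,1\}^n$ with the uniform measure, define
$$s=\frac{x_1+\ldots+x_n}2,\qquad b=\frac{\sqrt n}8,\qquad\phi=\max\bigl\{-b,\ \min\{b,s\}\bigr\}.$$
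The functions $\phi_1=\ldots=\phi_c=\phi$ satisfy conditions 1–3 of Theorem 1.1. Since $\phi(-x)=-\phi(x)$, for real $t$ the expectation
$$F(t)=\mathbf E\,e^{\mathbf itf}=\mathbf E\cos(tc\phi),\qquad\text{where}\quad\mathbf i^2=-1,$$
is real, and $F(0)=1$.

The values of $s$ lie in $\frac12+\mathbb Z$, so at most $4b$ of them belong to $(-b,b)$. Each has probability at most $2^{-n}\binom n{\lfloor n/2\rfloor}\le1/\sqrt n$. Hence $|\phi|=b$ with probability at least $1/2$, and therefore $F\bigl(\pi/(cb)\bigr)\le0$. By continuity, $\mathbf E\,e^{\lambda f}=0$ for some purely imaginary $\lambda$ with
$$|\lambda|\le\frac{\pi}{cb}\le\frac{8\pi}{c\sqrt{r-1}}.$$
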